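\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\newtheorem*{conj}{Conjecture}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\si}{\operatorname{si}}
\newcommand{\sa}[1]{\langle #1\rangle}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}

\title{Top-Heaviness of Matroid Quotient Counts in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huh conjectured that the quotient counts of a matroid are top-heavy, and Kofron recently found infinitely many connected counterexamples in every rank $d\geq5$. We prove that the conjecture holds for connected simple matroids realizable in characteristic zero, with at most finitely many exceptions in each rank. For matroids of fixed rank in characteristic zero, we also determine the logarithms of the lower half of the quotient counts, up to a constant factor, in terms of Whitney numbers.
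\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $d$ on a finite set $E$. We write $\mathcal L(M)$ for its lattice of flats and $W_k(M)$ for the number of flats of rank $k$. A matroid $Q$ on $E$ is a \emph{quotient} of $M$ if $\mathcal L(Q)\subseteq\mathcal L(M)$, and $q_k(M)$ denotes the number of quotients of rank $k$. Both sequences depend only on $\mathcal L(M)$, so we may take $M$ to be simple.

Dowling and Wilson conjectured that $W_k(M)\leq W_j(M)$ whenever $k\leq j\leq d-k$. Huh and B.~Wang proved this for realizable matroids \cite{HW}, and the general case was settled in \cite{BHMPW}. As reported in \cite{Kof}, J.~Wang has proposed that the poset of quotients should resemble the lattice of flats, and Huh conjectured that top-heaviness carries over.

\begin{conj}[Huh; see \cite{Kof}]
If $M$ has rank $d$, then $q_k(M)\leq q_{d-k}(M)$ for $k\leq d/2$.
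\end{conj}

Kofron showed that the conjecture is false in this generality.

\begin{Thm}[\cite{Kof}]\label{Thm:Kofron}
If $M$ is obtained by deleting a point from a projective geometry of rank $d\geq5$ over a finite field, then $q_2(M)>q_{d-2}(M)$.
\end{Thm}

These matroids are connected, and there are infinitely many in each rank. All of them require positive characteristic. Call a matroid \emph{complex} if it is realizable over $\mathbb C$, or equivalently over some field of characteristic zero. Our main result is that Huh's conjecture holds, in the full Dowling--Wilson form, for every connected complex matroid that is large compared to its rank.

\begin{Thm}\label{Thm:main}
For every $d$ there are $n_0$ and $\delta>0$ with the following property. Let $M$ be a simple complex matroid of rank $d$ with at least $n_0$ elements, and let $1\leq k<j\leq d-k$. If $M$ is connected, or if $j<d-k$, then
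\[
q_j(M)\geq q_k(M)^{1+\delta}.
\]
\end{Thm}

Some connectivity is needed for strict inequality when $j=d-k$, since a direct sum of points and lines has symmetric quotient counts (J.~Wang; see \cite[Section 2]{Kof}). Our second result needs no connectivity. It gives a quantitative form of the analogy between quotients and flats.

\begin{Thm}\label{Thm:order}
For every $d$ there are $c,C>0$ such that every simple complex matroid $M$ of rank $d$ on $n$ elements satisfies
\begin{align*}
\log q_k(M)&\geq c\,W_k(M)\,\frac{\log n}{n}\qquad(1\leq k\leq d-1),\\
\log q_k(M)&\leq C\,W_k(M)\,\frac{\log n}{n}\qquad(1\leq k\leq d/2).
\end{align*}
In particular, $q_k(M)\leq q_{d-k}(M)^{C/c}$ for all $k\leq d/2$.
\end{Thm}

Two very different special cases were known. For uniform matroids the estimate reads $\log q_k=\Theta(n^{k-1}\log n)$, which follows from the enumeration of matroids of fixed rank \cite{PvdP17}. For the direct sum of a fixed realizable matroid $M_0$ and a long line, Kofron proved that $q_k(M_0\oplus U_{2,n})=\Theta(n^{W_{k-1}(M_0)})$. Quotients have also been counted for complete graphs, in corank one \cite{NRP}, and for projective geometries, in the language of $q$-matroids \cite{JJP}.

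The proof of Theorem \ref{Thm:main} splits into two cases. When $W_j/W_k$ is large, Theorem \ref{Thm:order} suffices. Otherwise, all but boundedly many points of $M$ lie on flats of small total dimension. We then show that the logarithms of the quotient counts are asymptotically proportional to the numbers of flats of a \emph{fixed} matroid that avoid certain elements, and that these numbers are strictly top-heavy. Characteristic zero enters only through a theorem of Lund \cite{Lund}, which rests on the complex Szemer\'edi--Trotter theorem.

\begin{rmk}
We do not prove Huh's conjecture for all complex matroids. For disconnected $M$ and $j=d-k$, we only claim the last inequality of Theorem \ref{Thm:order}. We also say nothing exact about matroids with fewer than $n_0(d)$ elements. These include the free matroid $U_{d,d}$, for which the inequalities $q_k\leq q_j$ amount to the labelled form of Welsh's open unimodality conjecture.
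\end{rmk}

\section{Preliminaries}

Logarithms are to base $2$. In Sections 2 and 3, implied constants depend only on the rank $d$. Unless stated otherwise, $M$ is a simple complex matroid of rank $d$ on $n$ elements with a fixed realization in $\mathbb C^d$, and $\sa X$ is the linear span of $X\subseteq E$. For standard facts about matroids we refer to \cite{Oxley}.

We begin with one tool for describing quotients and one for constructing them. A quotient $Q$ of $M$ satisfies $r_Q(X)=r_Q(\cl_M X)\leq r_M(X)$. Hence a quotient of rank $k$ is determined by which rank-$k$ flats of $M$ are spanning in it.

\begin{Df}
A \emph{bundle} is a set of flats of $M$, each of which equals or covers one fixed flat.
\end{Df}

\begin{Lm}\label{Lm:bundle}
As $Q$ ranges over the quotients of $M$, the restriction of $r_Q$ to a given bundle takes at most $(d+1)(n+1)^d$ values.
\end{Lm}
\begin{proof}
Let $D$ be the fixed flat, and let $G$ cover $D$. Then $r_Q(G)=r_Q(D)$ if $G\subseteq\cl_Q(D)$, and $r_Q(G)=r_Q(D)+1$ otherwise. So it is enough to know $r_Q(D)$ and $\cl_Q(D)$. The latter is one of the at most $(n+1)^d$ flats of $M$.
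\end{proof}

Two flats of rank $k$ are \emph{adjacent} if their intersection has rank $k-1$. A set of rank-$k$ flats is \emph{stable} if no two of its members are adjacent. For free matroids, the next lemma is the construction of sparse paving matroids used by Piff and Welsh \cite{PW} and by Knuth \cite{Knuth}.

\begin{Lm}\label{Lm:stable}
For $1\leq k\leq d-1$, there are at most $q_k(M)$ stable sets of rank-$k$ flats.
\end{Lm}
\begin{proof}
The rank-$k$ flats of $M$ are the hyperplanes of its truncation to rank $k+1$. A stable set is vacuously a linear subclass of this truncation, and it is proper because some two rank-$k$ flats are adjacent. By Crapo's theorem \cite{Crapo}, the proper linear subclasses of a matroid correspond bijectively to its quotients of corank one. Here these are rank-$k$ quotients of $M$.
\end{proof}

We next recall how Lund measures the degeneracy of a point set.

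\begin{Df}
An \emph{$i$-cover} of $M$ is a collection of flats $\Gamma$, each of rank at least $2$, with $\sum_\Gamma(r(\Gamma)-1)\leq i$. An element lying in none of these flats is \emph{uncovered}. An $i$-cover is \emph{optimal} if it leaves as few elements uncovered as possible, and $t_{i+1}=t_{i+1}(M)$ is one more than this minimum.
\end{Df}

Thus $n+1=t_1\geq t_2\geq\cdots\geq1$, and $t_d=1$ when $d\geq2$.

\begin{Thm}[{\cite[Theorem 2 and Section 6]{Lund}}]\label{Thm:Lund}
There is a constant $\lambda=\lambda(d)$ such that, if $t_k\geq\lambda$, then $W_k(M)=\Theta(t_1\cdots t_k)$, and $\Omega(t_1\cdots t_k)$ of the rank-$k$ flats have at most $\lambda$ elements.
\end{Thm}

A special case was found independently by Do \cite{Do}. Our other main input concerns the graded M\"obius algebra $\mathsf A$ of a matroid $N$. It has a $\mathbb Q$-basis $\{y_F\}$ indexed by the flats and graded by rank, where $y_Fy_G=y_{F\vee G}$ if $r(F\vee G)=r(F)+r(G)$, and $y_Fy_G=0$ otherwise. Let $\ell=\sum_py_p$, summed over the flats of rank one.

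\begin{Thm}[\cite{HW}]\label{Thm:HW}
Let $N$ be realizable, and let $0\leq a\leq b$ with $a+b\leq r(N)$. Then $\ell^{b-a}:\mathsf A^a\to\mathsf A^b$ is injective, and there is an injection $\iota$ from the flats of rank $a$ to the flats of rank $b$ with $F\subseteq\iota(F)$ for all $F$.
\end{Thm}

We will need the inequality $W_a\leq W_b$ to be strict away from complementary ranks.

\begin{Cor}\label{Cor:strict}
If $N$ is realizable, $0\leq a<b$ and $a+b<r(N)$, then $W_a(N)<W_b(N)$.
\end{Cor}
\begin{proof}
Theorem \ref{Thm:HW} gives $W_a\leq W_{a+1}\leq W_b$. Suppose that $W_a=W_{a+1}$. Then $\ell:\mathsf A^a\to\mathsf A^{a+1}$ is bijective, and we may define operators $\theta_p=\ell^{-1}y_p$ on $\mathsf A^a$. They satisfy
\[
\ell^2\theta_p\theta_{p'}=\ell y_p\theta_{p'}=y_py_{p'}.
\]
Since $2a+2\leq r(N)$, the map $\ell^2$ is injective on $\mathsf A^a$. So the $\theta_p$ commute and square to zero, and their sum is nilpotent. But their sum is the identity on the nonzero space $\mathsf A^a$.
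\end{proof}

\section{Order of magnitude}

This section proves Theorem \ref{Thm:order}. Its last assertion follows from the two displayed bounds and Theorem \ref{Thm:HW}.

\subsection{The upper bound}
By Lemma \ref{Lm:bundle}, it suffices to divide the rank-$k$ flats into few bundles. The following lemma does this, in the spirit of Lund's upper bound on $W_k$. Its last sentence will be used in Section 4.

\begin{Lm}\label{Lm:cover}
For $1\leq k\leq d$ there is a set $\cY_k(M)$ of $O(t_2\cdots t_k)$ flats of rank $k-1$ such that every rank-$k$ flat contains one of them. If $k\geq2$, any given nonzero vector lies in the span of only $O(t_2\cdots t_{k-1})$ members of $\cY_k(M)$.
\end{Lm}
\begin{proof}
We use induction on $k$, starting with $\cY_1(M)=\{\emptyset\}$. For $2\leq i\leq k$ fix an optimal $(i-1)$-cover, and let $B_i$ be its set of uncovered elements. Let $P$ consist of one element from each flat of these covers, so that $|P|\leq k^2$. Let $\cY_k(M)$ consist of
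\begin{enumerate}
\item the flats spanned by independent elements $x_2,\dots,x_k$ with $x_i\in B_i$;
\item for each $p\in P$, the flats containing $p$ that correspond to members of $\cY_{k-1}(\si(M/p))$.
\end{enumerate}

A rank-$k$ flat $G$ that meets $P$ contains a flat of the second kind. If $G$ misses $P$, then it meets each flat of each cover in a proper subflat. Hence $r(G\setminus B_i)\leq i-1$, and so $r(G\cap B_i)\geq k-i+1$. Choosing $x_k,x_{k-1},\dots,x_2$ in this order, we find a flat of the first kind inside $G$.

There are at most $t_2\cdots t_k$ flats of the first kind. An $(i-1)$-cover of $M$ projects to an $(i-1)$-cover of $\si(M/p)$, once we discard the flats whose image is a single point. Thus $t_i(\si(M/p))\leq t_i+i$, and there are $O(t_2\cdots t_{k-1})$ flats of the second kind.

Finally, suppose that a nonzero vector $v$ lies in $\sa{x_2,\dots,x_k}$. Some $x_i$ can be replaced by $v$ without changing the span, so the flat is determined by the other $k-2$ elements. As the $t_i$ are nonincreasing, this leaves at most $k\,t_2\cdots t_{k-1}$ possibilities.
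\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{Thm:order}]
Lemmas \ref{Lm:bundle} and \ref{Lm:cover} give $\log q_k=O(t_2\cdots t_k\log n)$. Let $i\leq k$ be the largest index with $t_i\geq\lambda$, or let $i=0$ if there is none. Then $t_1\cdots t_k=O(W_i)$ by Theorem \ref{Thm:Lund}, and $W_i\leq W_k$ because $k\leq d/2$. Since $t_1=n+1$, the bound follows.
\end{proof}

\subsection{The lower bound}
A flat with many elements can be adjacent to many others, so we first pass to a subfamily.

\begin{Lm}\label{Lm:sparse}
For $0\leq k\leq d$ there is a family of $\Omega(W_k(M))$ flats of rank $k$, each adjacent to $O(n)$ members of the family.
\end{Lm}
\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. If $t_k\geq\lambda$, take the flats with at most $\lambda$ elements. Theorem \ref{Thm:Lund} provides enough of them. Each covers $O(1)$ flats, and every flat has at most $n$ covers.

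If $t_k<\lambda$, take an optimal $(k-1)$-cover. Every rank-$k$ flat contains an uncovered element or a whole flat of the cover, since otherwise its rank would be at most $k-1$. So some element $p$ lies in $\Omega(W_k(M))$ flats of rank $k$. Apply the inductive hypothesis to $\si(M/p)$, noting that contraction of $p$ does not change adjacency among flats containing $p$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{Thm:order}]
Let the family of Lemma \ref{Lm:sparse} have $v$ members. Since $1\leq k\leq d-1$, we have $W_k\geq n$, and so $v=\Omega(n)$. Choose an integer $\Delta=O(n)$, with $\Delta\geq n$, such that each member has fewer than $\Delta$ neighbours in the family. Put $s=\lfloor v/\Delta\rfloor$. Choosing members one at a time, we obtain at least
\[
\frac1{s!}\prod_{i=0}^{s-1}(v-i\Delta)\geq\Delta^s
\]
stable sets of size $s$. There are also $v+1$ stable sets of size at most one. By Lemma \ref{Lm:stable},
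\[
\log q_k\geq\max\{s\log\Delta,\ \log(v+1)\}=\Omega\Bigl(\frac{v\log n}{n}\Bigr).\qedhere
\]
\end{proof}

\section{Sharp asymptotics}

Throughout this section, $M$ runs through a sequence of simple complex matroids of fixed rank $d\geq2$ with $n\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. We may therefore assume that each $t_i(M)$ is bounded or tends to infinity. Let $K$ be the largest index with $t_K\to\infty$, so that $1\leq K\leq d-1$.

\begin{Thm}\label{Thm:sharp}
Along a subsequence, there are numbers $\kappa=\kappa(M)\to\infty$ and a fixed loopless complex matroid $N$ of rank $d-K$, with distinguished elements $e_1,\dots,e_m$ where $1\leq m\leq K$, such that
\[
\log q_k(M)=(\nu_k+o(1))\,\kappa\qquad(K\leq k\leq d-1).
\]
Here $\nu_k$ is the number of flats of $N$ of rank $k-K$ that contain no $e_i$. If the matroids $M$ are connected, then so is $N$.
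\end{Thm}

\begin{Ex}
For $M=M_0\oplus U_{2,s}$ with $s\to\infty$, we have $K=m=1$, the matroid $N$ is $M_0$ with a coloop $e_1$ added, and $\kappa=\log(s+1)$. Then $\nu_k=W_{k-1}(M_0)$, which is the exponent found in \cite{Kof}.
\end{Ex}

\subsection{Generic flats}
Fix an optimal $K$-cover $\Gamma_1,\dots,\Gamma_m$, and let $B$ be its set of uncovered elements. Since $t_{K+1}$ is bounded, we may assume that $|B|$, $m$ and the ranks $\gamma_i=r(\Gamma_i)$ are constant. We take $\Gamma_1$ to have the most elements, so $|\Gamma_1|=\Theta(n)$. For $J\subseteq[m]$, write
\[
V_i=\sa{\Gamma_i},\qquad V_J=\sum_{i\in J}V_i,\qquad K_J=\sum_{i\in J}(\gamma_i-1).
\]

No $(K-1)$-cover leaves boundedly many elements uncovered. This has three consequences for large $n$. First, $K_{[m]}=K$. Second,
\begin{equation}\label{eq:span}
\dim V_J\geq K_J+1\qquad(J\neq\emptyset),
\end{equation}
for otherwise replacing the $\Gamma_i$ with $i\in J$ by their join would give such a cover. Third, replacing $\Gamma_i$ by an optimal $(\gamma_i-2)$-cover of $M|\Gamma_i$ shows that $t_{\gamma_i-1}(M|\Gamma_i)\geq t_K(M)-|B|\to\infty$. Writing $\Gamma_i$ for $M|\Gamma_i$, we conclude from Theorem \ref{Thm:Lund} that
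\begin{equation}\label{eq:growth}
W_a(\Gamma_i)=\Theta\bigl(t_1(\Gamma_i)\cdots t_a(\Gamma_i)\bigr),\qquad W_{a-1}(\Gamma_i)=o\bigl(W_a(\Gamma_i)\bigr)\qquad(1\leq a\leq\gamma_i-1).
\end{equation}

Let $h_i$ be the number of hyperplanes of $\Gamma_i$. By \eqref{eq:growth}, $h_i\to\infty$ and $\Gamma_i$ has $o(h_i)$ other flats. Put
\[
\Pi=h_1\cdots h_m,\qquad\tau=\Pi/n.
\]
Note that $h_1=\Omega(n)$, so $\tau=\Omega(1)$. The \emph{trace} of a flat $G$ of $M$ is the tuple $(G\cap\Gamma_1,\dots,G\cap\Gamma_m)$. A flat is determined by its trace and its intersection with $B$, so $M$ has $O(\Pi)$ flats in total.

Let $\cU$ be the family of the $O(1)$ subspaces $\sa S+V_I$ with $S\subseteq B$ and $I\subseteq[m]$. Given hyperplanes $T_i$ of $\Gamma_i$, write $T_J=\sum_{i\in J}\sa{T_i}$. The following formula is the one that Rado's theorem \cite{Rado} gives for hyperplanes in general position.

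\begin{Df}
A tuple $(T_i,\dots,T_m)$ of hyperplanes of $\Gamma_i,\dots,\Gamma_m$ is \emph{generic} if
\begin{equation}\label{eq:generic}
\dim(U+T_J)=\min_{I\subseteq J}\bigl(\dim(U+V_I)+K_{J\setminus I}\bigr)
\end{equation}
for all $U\in\cU$ and $J\subseteq\{i,\dots,m\}$. The empty tuple is generic. A flat of $M$ is \emph{generic} if its trace is a generic tuple of hyperplanes $T=(T_1,\dots,T_m)$.
\end{Df}

\begin{Lm}\label{Lm:generic}\leavevmode
\begin{enumerate}
\item If $(T_{i+1},\dots,T_m)$ is generic, there are $O(1)$ nonzero vectors in $V_i$ such that $(T_i,\dots,T_m)$ is generic whenever $\sa{T_i}$ contains none of them.
\item For each $i$, a proportion $1-o(1)$ of the tuples $(T_i,\dots,T_m)$ is generic.
\item If $T$ is generic, $U\in\cU$, and $U+T_J$ contains no $V_i$ with $i\in J$, then $\dim(U+T_J)=\dim U+K_J$.
\end{enumerate}
\end{Lm}
\begin{proof}
(1) Consider the subspaces $U'=U+T_J$ with $U\in\cU$ and $J\subseteq\{i+1,\dots,m\}$. Whenever $U'\cap V_i\neq0$, choose a nonzero vector in it. Suppose that $\sa{T_i}$ contains none of these vectors. For each $U'$, either $U'\cap V_i=0$ or $U'+\sa{T_i}=U'+V_i$. In both cases
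\[
\dim(U'+\sa{T_i})=\min\{\dim U'+\gamma_i-1,\ \dim(U'+V_i)\}.
\]
Applying \eqref{eq:generic} to $(U,J)$ and to $(U+V_i,J)$ gives \eqref{eq:generic} for $(U,J\cup\{i\})$.

(2) If $\sa{T_i}$ contains a given nonzero vector $v$, then it is spanned by $v$ and a flat of $\Gamma_i$ of rank $\gamma_i-2$. By \eqref{eq:growth}, this happens for $o(h_i)$ hyperplanes. Now use (1) and downward induction on $i$.

(3) Let $I$ attain the minimum in \eqref{eq:generic}. Then
\[
\dim(U+V_I+T_J)\leq\dim(U+V_I)+K_{J\setminus I}=\dim(U+T_J).
\]
So $V_I\subseteq U+T_J$, which forces $I=\emptyset$.
\end{proof}

Let $T$ be generic. By \eqref{eq:span} and \eqref{eq:generic}, the space $T_{[m]}$ has dimension $K$, and adding to it one element of $B$ or one space $V_i$ raises its dimension to $K+1$. Let $e_i$ be a vector spanning the image of $V_i$ in $\mathbb C^d/T_{[m]}$, and let $N$ be the matroid on $B\sqcup\{e_1,\dots,e_m\}$ realized in this quotient space. It is loopless of rank $d-K$. By \eqref{eq:generic} it does not depend on $T$, and we may assume that it is the same for all $M$ in the sequence.

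For each generic $T$, the flats of $N$ correspond to the flats of $M$ that contain every $T_i$, with ranks shifted by $K$. Such a flat of $M$ meets $\Gamma_i$ in exactly $T_i$ if and only if the corresponding flat of $N$ misses $e_i$. Thus the generic flats of $M$ are the sets
\[
G(T,S)=T_1\cup\dots\cup T_m\cup S,
\]
where $T$ is generic and $S\subseteq B$ is a flat of $N$. Each generic $T$ gives $\nu_k$ such flats of rank $k$.

Let $\cG$ be the graph on the generic tuples in which $T$ and $T'$ are adjacent if they differ in exactly one coordinate $i$, and $r(T_i\cap T_i')=\gamma_i-2$. We define $\kappa$ to be the logarithm of the number of stable sets of $\cG$.

\begin{Lm}\label{Lm:adjacent}
Two generic flats $G(T,S)$ and $G(T',S')$ of the same rank can be adjacent only if $T=T'$, or if $S=S'$ and $T,T'$ are adjacent in $\cG$. In the latter case they are adjacent.
\end{Lm}
\begin{proof}
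By Lemma \ref{Lm:generic}(3), the span of $G(T,S)$ is the direct sum of $\sa S$ and the $\sa{T_i}$. The intersection of the two flats is the union of $S\cap S'$ and the sets $T_i\cap T_i'$, so its rank is $r_M(S\cap S')+\sum_ir_M(T_i\cap T_i')$. This is one less than $r_M(S)+K=r_M(S')+K$ exactly when a single summand drops by one.
\end{proof}

\begin{Lm}\label{Lm:connected}
If $M$ is connected, then so is $N$.
\end{Lm}
\begin{proof}
Suppose that $N=(N|P_1)\oplus(N|P_2)$ with $P_1,P_2$ nonempty. Put $J_s=\{i:e_i\in P_s\}$ and $U_s=\sa{P_s\cap B}+V_{J_s}$, and fix a generic $T$. As $N$ is loopless, $P_1$ spans no element of $P_2$. So $U_1+T_{[m]}=U_1+T_{J_2}$ contains no $V_i$ with $i\in J_2$, and Lemma \ref{Lm:generic}(3) gives
\[
r_N(P_1)=\dim U_1+K_{J_2}-K.
\]
The same holds with $1$ and $2$ interchanged. Adding the two equations gives $\dim U_1+\dim U_2=d$. Both subspaces are nonzero and every element of $M$ lies in one of them, so $M$ is disconnected.
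\end{proof}

\subsection{The upper bound}
We describe a quotient by stable sets together with a negligible amount of other information. This follows the strategy that Pendavingh and van der Pol used to compare matroids with sparse paving matroids \cite{PvdP15}. Here the negligible part consists of the ranks of the non-generic flats.

\begin{Lm}\label{Lm:cheap}
As $Q$ ranges over the quotients of $M$, the restriction of $r_Q$ to the non-generic flats takes $2^{o(\tau\log n)}$ values.
\end{Lm}
\begin{proof}
By Lemma \ref{Lm:bundle}, it is enough to cover the non-generic flats by $o(\tau)$ bundles and $O(\tau)$ single flats. There are $O(\Pi/h_1)=O(\tau)$ flats that contain $\Gamma_1$ or are disjoint from it.

Let $G$ be any other flat, with trace $(X_1,\dots,X_m)$, and put $a=r(X_1)$, so that $1\leq a\leq\gamma_1-1$. Choose $Y\in\cY_a(\Gamma_1)$ contained in $X_1$, and give $G$ the \emph{label}
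\[
(Y,X_2,\dots,X_m,G\cap B).
\]
Then $G$ equals or covers the flat spanned by the entries of its label, so the flats with a given label form a bundle. Lemma \ref{Lm:cover} and \eqref{eq:growth} give $|\cY_a(\Gamma_1)|=O(W_a(\Gamma_1)/n)$. Hence there are $O(\tau)$ labels. By \eqref{eq:growth} and Lemma \ref{Lm:generic}(2), all but $o(\tau)$ of them have $a=\gamma_1-1$ and have a generic tuple of hyperplanes as $(X_2,\dots,X_m)$.

For each such tuple, consider the $O(1)$ vectors of Lemma \ref{Lm:generic}(1). If $\gamma_1=2$, then $Y=\emptyset$ spans none of them. If $\gamma_1\geq3$, the last assertion of Lemma \ref{Lm:cover} shows that only $O(W_{\gamma_1-2}(\Gamma_1)/n)=o(h_1/n)$ choices of $Y$ span one of them. This accounts for $o(\tau)$ further labels.

Finally, let $G$ be a non-generic flat with one of the remaining labels. Then $\sa{X_1}$ contains one of the vectors, say $v$, while $\sa Y$ does not. So $\sa{X_1}=\sa Y+\mathbb Cv$. Each remaining label therefore belongs to $O(1)$ non-generic flats.
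\end{proof}

\begin{Prop}\label{Prop:upper}
For $K\leq k\leq d-1$, we have $\log q_k(M)\leq\nu_k\kappa+o(\tau\log n)$.
\end{Prop}
\begin{proof}
Let $Q$ be a quotient of rank $k$. Call a generic flat of rank $k$ \emph{forced} if it covers a non-generic flat of $Q$-rank at most $k-2$, or lies in a non-generic flat of $Q$-rank at most $k-1$. Forced flats are not spanning in $Q$, and they can be recognized from the data in Lemma \ref{Lm:cheap}.

For each of the $\nu_k$ choices of $S$, let $I_S$ be the set of $T$ such that $G(T,S)$ is neither forced nor spanning in $Q$. We claim that $I_S$ is stable in $\cG$. Otherwise Lemma \ref{Lm:adjacent} gives two adjacent flats $G=G(T,S)$ and $G'=G(T',S)$ with $T,T'\in I_S$. Let $T_i\neq T_i'$. Neither $G\cap G'$ nor $G\vee G'$ is generic, since neither meets $\Gamma_i$ in a hyperplane. By submodularity,
\[
r_Q(G\cap G')+r_Q(G\vee G')\leq2k-2.
\]
So $r_Q(G\cap G')\leq k-2$ or $r_Q(G\vee G')\leq k-1$, and $G$ is forced. This proves the claim.

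The data in Lemma \ref{Lm:cheap} and the $\nu_k$ stable sets $I_S$ determine which rank-$k$ flats are spanning, and hence determine $Q$.
\end{proof}

\subsection{The lower bound}

\begin{Prop}\label{Prop:lower}
For $K\leq k\leq d-1$, we have $\log q_k(M)\geq\nu_k\kappa-O(\tau)$.
\end{Prop}
\begin{proof}
Generic tuples that have the same $T_2,\dots,T_m$, and whose first entries contain the same member of $\cY_{\gamma_1-1}(\Gamma_1)$, are pairwise adjacent. So every stable set of $\cG$ has size $O(\tau)$.

Choose a stable set $I_S$ of $\cG$ for each of the $\nu_k$ sets $S$. There are $2^{\nu_k\kappa}$ ways to do this. Make the sets disjoint by keeping each tuple only in the first set that contains it. The union is unchanged and has size $O(\tau)$, so each disjoint family arises from at most $2^{O(\tau)}$ choices. For a disjoint family, Lemma \ref{Lm:adjacent} shows that the flats $G(T,S)$ with $T\in I_S$ form a stable set, and different families give different sets. Now apply Lemma \ref{Lm:stable}.
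\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:sharp}]
We have $\nu_K=1$, so $W_K(M)\geq(1-o(1))\Pi$ by Lemma \ref{Lm:generic}(2). Theorem \ref{Thm:order} then gives $\log q_K=\Omega(\tau\log n)$, and Proposition \ref{Prop:upper} with $k=K$ gives $\kappa=\Omega(\tau\log n)$. Thus $\kappa\to\infty$, and the errors in Propositions \ref{Prop:upper} and \ref{Prop:lower} are $o(\kappa)$. The last assertion is Lemma \ref{Lm:connected}.
\end{proof}

\section{Top-heaviness}

Theorem \ref{Thm:sharp} leads us to count flats that avoid a given set. We need strict inequalities between these counts, because a tie would leave the comparison of quotient counts to the error terms.

\begin{Prop}\label{Prop:avoid}
Let $N$ be a loopless realizable matroid, let $D$ be a nonempty set of its elements, and put $R=r(N)-r(D)$. Let $A_a$ be the number of rank-$a$ flats of $N$ disjoint from $D$. If $0\leq a<b$ and $a+b\leq R$, then $A_a\leq A_b$. The inequality is strict if $a+b<R$ or if $N$ is connected.
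\end{Prop}
\begin{proof}
Let $Z=\cl(D)$. For a flat $X\supseteq Z$, call $\rho(X)=r(X)-r(Z)$ its \emph{height}; this is its rank in $N/Z$. For $i\geq0$, let $c_i(X)$ be the number of flats $F$ disjoint from $D$ with $F\vee Z=X$ and $r(F)=\rho(X)+i$. Then
\begin{equation}\label{eq:A}
A_a=\sum_{i\geq0}\ \sum_{\rho(X)=a-i}c_i(X).
\end{equation}
The closure in $N$ of any basis of $(N|X)/Z$ misses $Z$, since $N$ is loopless. So it is counted by $c_0(X)$, and $c_0(X)\geq1$.

Suppose that $X\subseteq X'$, and let $I$ be a basis of $(N|X')/X$. Every flat $F\subseteq X$ satisfies $\cl(F\cup I)\cap X=F$. Hence the map
\begin{equation}\label{eq:inject}
F\longmapsto\cl(F\cup I)
\end{equation}
injects the flats counted by $c_i(X)$ into those counted by $c_i(X')$. For each $i\leq a$, apply Theorem \ref{Thm:HW} to $N/Z$ in ranks $a-i$ and $b-i$. With \eqref{eq:A}, this gives $A_a\leq A_b$.

Now assume that $A_a=A_b$. The terms with $i=0$ show that the injection $\iota$ from height $a$ to height $b$ is a bijection, and that $c_0(\iota(X))=c_0(X)$ for all $X$. In particular $W_a(N/Z)=W_b(N/Z)$, so $a+b=R$ by Corollary \ref{Cor:strict}. It remains to show that $N$ is disconnected.

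For a flat $X\supseteq Z$, let $C(X)$ be the union of the components of $N|X$ that meet $Z$. This is a flat containing $Z$. We claim that
\begin{equation}\label{eq:core}
C(\iota(X))\subseteq X\qquad\text{for every $X$ of height $a$.}
\end{equation}
Write $X'=\iota(X)$, and suppose that $x\in C(X')\setminus X$. Choose $I$ in \eqref{eq:inject} to contain $x$. Since $c_0(X)=c_0(X')$, every flat counted by $c_0(X')$ contains $x$. On the other hand, $x$ shares a component of $N|X'$ with some $z\in Z$, so some hyperplane $H$ of $N|X'$ misses both $x$ and $z$. As $H\vee Z=X'$, the set $H$ contains a basis of $(N|X')/Z$. The closure of this basis is counted by $c_0(X')$ and misses $x$. This contradiction proves \eqref{eq:core}.

Let $C=C(X_0)$ for some flat $X_0$ of height $b$, and put $u=\rho(C)$. By \eqref{eq:core}, $u\leq a$. If a flat $X'$ of height $b$ contains $C$, then $C\subseteq C(X')\subseteq\iota^{-1}(X')$. So $\iota$ restricts to a bijection between the flats of heights $a$ and $b$ that contain $C$, and
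\[
W_{a-u}(N/C)=W_{b-u}(N/C).
\]
The two indices sum to $R-2u$, while $N/C$ has rank $R-u$. Corollary \ref{Cor:strict} forces $u=0$.

It follows that $Z$ is a separator of $N|X$ for every $X$ of height $b$, and hence for every $X$ of height at most $b$. Therefore $X\mapsto X\setminus Z$ identifies the flats of height $s\leq b$ with the rank-$s$ flats of $N\setminus Z$. Thus $W_a(N\setminus Z)=W_b(N\setminus Z)$, and Corollary \ref{Cor:strict} gives $r(N\setminus Z)\leq a+b=r(N)-r(Z)$. So $Z$ is a separator of $N$. It is nonempty, and it is proper because $R\geq1$.
\end{proof}

Connectivity also lets a flat of corank $k$ avoid one more element than a free matroid would allow.

\begin{Lm}\label{Lm:extra}
Let $N$ be a loopless matroid of rank at least $k\geq1$, and let $I$ be a set of its elements. If $r(I)\leq k$, or if $N$ is connected and $|I|=k+1$, then some flat of corank $k$ is disjoint from $I$.
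\end{Lm}
\begin{proof}
It suffices to find such a flat of corank at most $k$, since we can pass to a subflat. If $r(I)\leq k$, take the closure of a basis of $N/I$.

Otherwise $I$ is independent of size $k+1$ and $N$ is connected. Among the circuits $C$ with $|C\cap I|\geq2$, choose one with $|C\setminus I|$ minimum, and let $F=\cl(C\setminus I)$. Then $C\cap I$ is a circuit of $N/F$, and in particular it misses $F$. Suppose that some $e\in I\setminus C$ lies in $F$. Exchanging $e$ for an element of $C\setminus I$ gives a new basis of $F$. The union of this basis with $C\cap I$ contains a circuit that includes $C\cap I$ and has fewer elements outside $I$ than $C$ does, a contradiction. So $F$ misses $I$. The set $I$ has rank at most $k$ in the loopless matroid $N/F$, and the first case applies there.
\end{proof}

We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
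Suppose that the theorem fails for some $d$. Then there are fixed $k$ and $j$, and a sequence of matroids $M$ satisfying the hypotheses with $n\to\infty$, such that
\begin{equation}\label{eq:contra}
\log q_j(M)\leq(1+o(1))\log q_k(M).
\end{equation}
Pass to a subsequence as in Section 4, and keep the notation of that section. If $j=d-k$, then $M$ is connected, and so is $N$.

First suppose that $k\geq K$. Apply Proposition \ref{Prop:avoid} with $D=\{e_1,\dots,e_m\}$, $a=k-K$ and $b=j-K$. Since $m\leq K$, we have
\[
a+b=k+j-2K\leq d-2K\leq r(N)-r_N(D).
\]
Either the first inequality is strict or $N$ is connected. Hence $\nu_k<\nu_j$, and Theorem \ref{Thm:sharp} contradicts \eqref{eq:contra}.

Now suppose that $k<K$. As $k<d/2$, Theorem \ref{Thm:order} will contradict \eqref{eq:contra} once we show that $W_j(M)/W_k(M)\to\infty$. Theorem \ref{Thm:Lund} gives
\begin{equation}\label{eq:ratio}
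W_i(M)/W_k(M)\to\infty\qquad(k<i\leq K).
\end{equation}
This settles the case $j\leq K$. It also settles the case $j<d-k$, because then $W_j\geq W_{k+1}$ by Theorem \ref{Thm:HW}. So assume that $j=d-k>K$. Then $N$ is connected and has rank $d-K>k$.

Let $J\subseteq[m]$ have at most $k+1$ elements. By Lemma \ref{Lm:extra}, some flat of $N$ of corank $k$ contains no $e_i$ with $i\in J$. For each generic $T$, it corresponds to a flat of $M$ of rank $d-k$ that meets $\Gamma_i$ in exactly $T_i$ for all $i\in J$. Almost all tuples are generic, so
\begin{equation}\label{eq:corank}
W_{d-k}(M)\geq(1-o(1))\prod_{i\in J}h_i.
\end{equation}

If $m\leq k$, take $J=[m]$. Since $M$ has $O(\Pi)$ flats, we get $W_{d-k}(M)=\Omega(W_K(M))$, and \eqref{eq:ratio} finishes this case.

If $m>k$, observe that a basis of a rank-$k$ flat lies in the union of $B$ and some $k$ of the $\Gamma_i$. The flat is determined by its intersections with these sets. Hence $W_k(M)$ is at most a constant times the product of the $k$ largest numbers $h_i$. Let $J$ index the $k+1$ largest. Since every $h_i$ tends to infinity, \eqref{eq:corank} gives $W_{d-k}(M)/W_k(M)\to\infty$, as required.
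\end{proof}

\end{document}
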